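\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Cnn}{\C^{n\times n}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\dt}{\,\mathrm{d}t}
\DeclareMathOperator{\sym}{sym_{*}}
\DeclareMathOperator{\skw}{skew_{*}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\SO}{SO}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}

\begin{document}

\title{The minimization of matrix logarithms -- a short proof\\ by Gram--Schmidt orthogonalization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $Z=U_pH$ be the polar decomposition of an invertible matrix $Z\in\Cnn$. Lankeit, Neff and Nakatsukasa proved that $Q=U_p$ minimizes
\[
 \norm{\Log(Q^*Z)}\quad\text{ and }\quad\norm{\sym\Log(Q^*Z)}
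\]
among all unitary $Q$ and all logarithms, in every dimension and every unitarily invariant norm. We give a short, self-contained proof of this theorem and of the uniqueness of $U_p$. Differentiating a QR decomposition exhibits $\log H$ as an average of unitary conjugates of $\sym\Log(Q^*Z)$, and the triangle inequality does the rest. No trace inequality, compound matrix or majorization is needed.
\end{abstract}

\noindent{\bf Keywords:} unitary polar factor, matrix logarithm, Hermitian part, minimization, unitarily invariant norm, QR decomposition

\section{Introduction}
If $z=re^{i\varphi}$ is a nonzero complex number, then every logarithm of every rotated number $e^{-i\vartheta}z$ has real part $\log r$. Its modulus is therefore at least $|\log r|$, and this value is reached for $\vartheta=\varphi$. For an invertible matrix $Z\in\Cnn$, the roles of $e^{i\varphi}$ and $r$ are taken by the factors of the polar decomposition
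\[
 Z=U_p\,H,
\]
where $U_p$ is unitary and $H=\sqrt{Z^*Z}$ is positive definite. Both factors are unique \cite[Ch.~8]{Higham}. In nonlinear elasticity $Z$ is the deformation gradient, $U_p$ is the local rotation and $\log H$ is the Hencky strain \cite{NEM}.

By a classical result of Fan and Hoffman \cite{FanHoffman}, $U_p$ is a unitary matrix nearest to $Z$ in every unitarily invariant norm. Lankeit, Neff and Nakatsukasa \cite{LNN} established the logarithmic counterpart
\begin{equation}\label{eq:goal}
 \min_{Q\in\U(n)}\norm{\Log Q^*Z}=\min_{Q\in\U(n)}\norm{\sym\Log Q^*Z}=\norm{\log H},
\end{equation}
together with the optimality of $U_p$ for the weighted expressions
\begin{equation}\label{eq:family}
 \mu\norm{\sym\Log Q^*Z}+\mu_c\norm{\skw\Log Q^*Z},\qquad \mu>0,\ \mu_c\geq0.
\end{equation}
The scalar argument does not carry over directly, because the Hermitian part of $\Log Q^*Z$ depends on $Q$. The aim of this paper is to prove these results from a single identity, formula \eqref{eq:identity} below, which replaces the scalar fact that the real part is always $\log r$.

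Property \eqref{eq:goal} was first obtained by Neff, Nakatsukasa and Fischle \cite{NNF}, for the spectral norm and, if $n\leq3$, for the Frobenius norm. Their proof of the Frobenius case rests on the sum of squared logarithms inequality, which was later extended to all $n$ in \cite{BNST}. The general proof in \cite{LNN} starts from Cohen's inequality for compound matrices of exponentials \cite{Cohen}, an extension of Bernstein's trace inequality \cite{Bernstein}. It turns this into a majorization, passes to absolute values by the theorem on majorization and convex functions, and concludes with Ky Fan's dominance theorem.

There are also geometric approaches. Kupferman and Shachar \cite{KS} derived the closely related formula of \cite{NEM} for the geodesic distance to $\SO(n)$ from completeness and the explicit form of the geodesics; this concerns norms induced by an inner product. For general norms, \eqref{eq:goal} can be deduced from Bhatia's description \cite{BhatiaEMI} of the shortest paths between positive definite matrices, applied to the path $\exp(tX^*)\exp(tX)$ with $X=\Log Q^*Z$. The work then lies in the exponential metric increasing property, a norm estimate for the derivative of the matrix exponential.

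The proof given here uses none of these results, and its only estimate is the triangle inequality. Its ingredients are classical. The differential equation \eqref{eq:ode} for a QR decomposition goes back to Perron's triangularization of linear systems \cite{Perron}. Together with the integral formula for the logarithms of the diagonal entries of the triangular factor, it is the basis of the continuous QR method for Lyapunov exponents \cite{GPL,DRV}. Its geometric counterpart is the fact that the Iwasawa projection of a symmetric space does not increase distances, familiar from the setting of Kostant's convexity theorem \cite{Kostant}, \cite[Sec.~5]{Kramer}. Our contribution is to apply this device to \eqref{eq:goal}, starting the orthogonalization at an eigenbasis of $H$. With this choice the triangular factor at time $1$ is exactly the diagonal matrix of singular values of $Z$. To our knowledge, \eqref{eq:goal} has not been proved in this way before.

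Section~\ref{sec:prelim} recalls the few standard facts that we need, and Section~\ref{sec:main} contains the proofs of minimality and uniqueness. The appendix recovers from our identity the case of Cohen's inequality on which \cite{LNN} relies.

\emph{Notation}.
$\U(n)$ is the unitary group and $I$ is the identity matrix. We write $\sym X=\frac12(X+X^*)$ and $\skw X=\frac12(X-X^*)$. The symbol $\norm{\cdot}$ stands for an arbitrary unitarily invariant norm, so that $\norm{UAV}=\norm{A}$ for $U,V\in\U(n)$, and $\norm{\cdot}_F$ is the Frobenius norm. The diagonal part of $A=(a_{ij})$ is $\Delta(A)=\diag(a_{11},\ldots,a_{nn})$. A dot denotes the derivative with respect to $t$.

\section{Preliminaries}\label{sec:prelim}
\subsection{The QR decomposition}\label{sec:qr}
Every invertible $A\in\Cnn$ factors as $A=WR$, with $W$ unitary and $R$ upper triangular with positive diagonal. The factors are unique, since $I$ is the only unitary upper triangular matrix with positive diagonal. The columns $w_j$ of $W$ arise from the columns $a_j$ of $A$ by the Gram--Schmidt process,
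\[
 b_j=a_j-\sum_{i<j}(w_i^*a_j)\,w_i\neq0,\qquad w_j=\frac{b_j}{\sqrt{b_j^*b_j}},
\]
and $R=W^*A$. These formulas show that if $A(t)$ is a smooth path of invertible matrices, then its factors $W(t)$ and $R(t)$ are smooth as well.

\subsection{Diagonal part and Hermitian part}
Let $E$ run through the $2^n$ diagonal matrices with diagonal entries $\pm1$. Averaging $EAE$ cancels the off-diagonal entries of $A$ (this is the usual pinching argument, see \cite{BhatiaPinching}). Since each $E$ is unitary, we get
\begin{equation}\label{eq:pinch}
 \Delta(A)=2^{-n}\sum_E EAE,\qquad\text{and hence}\qquad\norm{\Delta(A)}\leq\norm{A}.
\end{equation}
Moreover $\norm{A^*}=\norm{A}$ by the singular value decomposition, so that
\begin{equation}\label{eq:sym}
 \norm{\sym A}\leq\norm{A}.
\end{equation}

\subsection{Matrix logarithm}
By $\Log A$ we mean any solution $X$ of $\exp X=A$. A positive definite matrix $H=V\diag(d_1,\ldots,d_n)V^*$ with $V\in\U(n)$ has exactly one Hermitian logarithm, its principal logarithm
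\[
 \log H=V\diag(\log d_1,\ldots,\log d_n)V^*.
\]

\section{The minimization}\label{sec:main}
\subsection{Preparation}
Fix an invertible matrix $Z=U_pH$, and write
\[
 H=VDV^*,\qquad V\in\U(n),\quad D=\diag(d_1,\ldots,d_n),\quad d_j>0.
\]
We call a pair $(Q,X)$ \emph{admissible} if $Q\in\U(n)$ and $\exp X=Q^*Z$. As in \cite{LNN}, the minima in \eqref{eq:goal} and of \eqref{eq:family} are taken over all admissible pairs, with $X$ in the place of $\Log Q^*Z$. The pair $(U_p,\log H)$ is admissible and $\log H$ is Hermitian, so only lower bounds have to be proved.

\subsection{Main result: minimizing $\norm{\Log Q^*Z}$}
Let $(Q,X)$ be admissible and put $S=\sym X$. Consider the smooth QR decomposition
\begin{equation}\label{eq:qr}
 \exp(tX)\,V=W(t)\,R(t),\qquad 0\leq t\leq1.
\end{equation}
The left-hand side equals $V$ at $t=0$ and $Q^*U_pHV=(Q^*U_pV)\,D$ at $t=1$. By uniqueness of the factors,
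\begin{equation}\label{eq:ends}
 R(0)=I,\qquad R(1)=D.
\end{equation}
Differentiating \eqref{eq:qr} gives $XWR=\dot WR+W\dot R$, that is,
\begin{equation}\label{eq:ode}
 W^*XW=W^*\dot W+\dot RR^{-1}.
\end{equation}
Here $W^*\dot W$ is skew-Hermitian, because $W^*W=I$, and $\dot RR^{-1}$ is upper triangular with the real diagonal entries $\dot r_{jj}/r_{jj}$. The real parts of the diagonal entries in \eqref{eq:ode} thus satisfy
\[
 (W^*SW)_{jj}=\frac{\dot r_{jj}}{r_{jj}}=\frac{\mathrm{d}}{\mathrm{d}t}\log r_{jj},\qquad j=1,\ldots,n.
\]
We integrate over $[0,1]$ and use \eqref{eq:ends} to obtain
\begin{equation}\label{eq:identity}
 \boxed{\ \log D=\int_0^1\Delta\bigl(W(t)^*\,S\,W(t)\bigr)\dt\ }
\end{equation}
Now the triangle inequality, \eqref{eq:pinch} and \eqref{eq:sym} yield
\begin{equation}\label{eq:bound}
 \norm{\log H}=\norm{\log D}\leq\int_0^1\norm{W(t)^*SW(t)}\dt=\norm{\sym X}\leq\norm{X}.
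\end{equation}
In particular $\mu\norm{\sym X}+\mu_c\norm{\skw X}\geq\mu\norm{\log H}$ for $\mu>0$ and $\mu_c\geq0$. All these bounds are attained by $(Q,X)=(U_p,\log H)$. This completes the proof of the following result.

\begin{Theorem}[{\cite{LNN}}]\label{thm:main}
For every $n$, every invertible $Z\in\Cnn$ with polar decomposition $Z=U_pH$ and every unitarily invariant norm,
\begin{align*}
 \min_{Q\in\U(n)}\norm{\Log Q^*Z}&=\norm{\log U_p^*Z}=\norm{\log H},\\
 \min_{Q\in\U(n)}\norm{\sym\Log Q^*Z}&=\norm{\sym\log U_p^*Z}=\norm{\log H},
\end{align*}
and, whenever $\mu>0$ and $\mu_c\geq0$,
\[
 \min_{Q\in\U(n)}\bigl(\mu\norm{\sym\Log Q^*Z}+\mu_c\norm{\skw\Log Q^*Z}\bigr)=\mu\norm{\log H}.
\]
\end{Theorem}

The argument makes no assumption on the branch of the logarithm or on the multiplicities of the singular values. For $0<t<1$ the numbers $r_{jj}(t)$ need not be singular values of $\exp(tX)$; only their values at the two endpoints matter.

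\subsection{Uniqueness}
For the spectral norm there can be minimizers other than $U_p$, see \cite{NNF}. It was shown in \cite{LNN}, by an analysis of equality in the majorization, that only $U_p$ minimizes $\norm{\log Q^*Z}$ for all unitarily invariant norms at once. The Frobenius norm alone already suffices, by the orthogonality of Hermitian and skew-Hermitian parts.

\begin{Theorem}\label{thm:unique}
Let $(Q,X)$ be admissible, and assume that
\begin{itemize}
 \item[(a)] $\norm{X}_F=\norm{\log H}_F$, or
 \item[(b)] $\mu\norm{\sym X}+\mu_c\norm{\skw X}=\mu\norm{\log H}$ for some unitarily invariant norm and some $\mu,\mu_c>0$.
\end{itemize}
Then $Q=U_p$ and $X=\log H$. In particular, $U_p$ is the only unitary matrix that minimizes $\norm{\Log Q^*Z}$ for every unitarily invariant norm.
\end{Theorem}
{\sc proof}.
We have $\norm{X}_F^2=\norm{\sym X}_F^2+\norm{\skw X}_F^2$. In view of \eqref{eq:bound}, either assumption therefore forces $\skw X=0$. Then $\exp X$ is positive definite, and $Z=Q\exp X$ is the polar decomposition of $Z$. Hence $Q=U_p$ and $\exp X=H$, and $X=\log H$ because $X$ is Hermitian.
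\hfill$\square$

\medskip
If only the Hermitian part is minimized, uniqueness fails even for $n=1$. For the Frobenius norm, identity \eqref{eq:identity} gives the exact excess over the minimum and with it all minimizers. (The related case of equality in Bernstein's inequality was settled by So \cite{So}.)

\begin{Proposition}
For every admissible pair $(Q,X)$, with $S=\sym X$ and $W$ as in \eqref{eq:qr},
\begin{equation}\label{eq:excess}
 \norm{S}_F^2-\norm{\log H}_F^2=\int_0^1\norm{W(t)^*SW(t)-\log D}_F^2\dt.
\end{equation}
A unitary matrix $Q$ minimizes $\norm{\sym\Log Q^*Z}_F$, for a suitable choice of the logarithm, if and only if $Q^*U_p$ commutes with $H$.
\end{Proposition}
{\sc proof}.
The integrand equals $\norm{S}_F^2-2\tr\bigl((\log D)\,W^*SW\bigr)+\norm{\log D}_F^2$. Since $\log D$ is diagonal, \eqref{eq:identity} shows that the trace has the integral $\norm{\log D}_F^2=\norm{\log H}_F^2$. This proves \eqref{eq:excess}.

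Put $G=Q^*U_p$. For a minimizer, \eqref{eq:excess} and continuity give $S=W(t)(\log D)W(t)^*$ for all $t$. As $W(0)=V$ and $W(1)=GV$, we find $\log H=S=G(\log H)G^*$, so $G$ commutes with $H$. Conversely, if $G$ commutes with $H$, the two matrices have a common orthonormal eigenbasis. Choose a skew-Hermitian $K$, diagonal in this basis, with $\exp K=G$. Then $X=K+\log H$ satisfies $\exp X=GH=Q^*Z$ and $\sym X=\log H$.
\hfill$\square$

\subsection{Convex functions and real $Z$}
Formulas \eqref{eq:pinch} and \eqref{eq:identity} express $\log H=V(\log D)V^*$ as an average of unitary conjugates of $\sym X$. By Jensen's inequality,
\[
 \Phi(\log H)\leq\Phi(\sym\Log Q^*Z)
\]
therefore holds for every real-valued convex function $\Phi$ on the Hermitian matrices that is invariant under unitary conjugation. An example is the quadratic Hencky energy $\Phi(A)=\mu\norm{A-\frac{\tr A}{n}I}_F^2+\frac{\kappa}{2}(\tr A)^2$ with $\mu,\kappa\geq0$.

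If $Z$ is real and $\det Z>0$, then $U_p\in\SO(n)$ and $\log H$ is real. The minima in Theorem~\ref{thm:main} are thus unchanged when $Q$ is restricted to $\SO(n)$ and only real logarithms are allowed.

\section{Appendix}
\subsection{Cohen's inequality as a consequence}
Let $X\in\Cnn$ be arbitrary, and apply \eqref{eq:identity} with $Z=\exp X$ and $Q=I$, ordering $d_1\geq\cdots\geq d_n$. Write $\sym X=Y\diag(s_1,\ldots,s_n)Y^*$ with $Y\in\U(n)$ and $s_1\geq\cdots\geq s_n$. Then \eqref{eq:identity} reads
\[
 \log d_j=\sum_{l=1}^n p_{jl}\,s_l,\qquad p_{jl}=\int_0^1\bigl|(W(t)^*Y)_{jl}\bigr|^2\dt.
\]
The matrix $(p_{jl})$ is doubly stochastic, because $W(t)^*Y$ is unitary. For each $k$, the numbers $c_l=p_{1l}+\cdots+p_{kl}$ therefore lie in $[0,1]$ and have sum $k$, so that
\[
 \log d_1+\cdots+\log d_k=\sum_{l=1}^n c_l\,s_l\leq s_1+\cdots+s_k,
\]
with equality for $k=n$. The $d_j^2$ are the eigenvalues of $\exp(X)\exp(X^*)$, and the $e^{2s_j}$ are those of $\exp(X+X^*)$. We have thus recovered Cohen's inequality \cite{Cohen} for the largest eigenvalue of the $k$-th compound matrix, which is the starting point of the proof in \cite{LNN}.

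\end{document}
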